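\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A sharp embedding theorem]{A sharp embedding theorem for tracial algebras}
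\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a faithful state $L$ on the polynomial ring $\C[x,y]$ such that every finite von Neumann algebra with separable predual, and every countably generated $*$-algebra with a faithful trace, embeds into the metric ultraproduct of the full matrix algebras $(M_n(\C[x,y]),\tr\otimes L)$. One variable does not suffice. The moments of $L$ can obey a prescribed growth bound exactly when that bound violates Carleman's condition. The same condition determines how close to bounded the approximating elements in the embedding theorem of Netzer and Thom can be.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{connes}, A.\ Connes asked whether finite von Neumann algebras can always be approximated by matrices. Call a von Neumann algebra with a faithful normal tracial state \emph{Connes embeddable} if it has a trace-preserving embedding into an ultrapower of the hyperfinite II$_1$-factor. Ji, Natarajan, Vidick, Wright and Yuen \cite{mip} showed that some finite von Neumann algebras with separable predual are not Connes embeddable. For examples coming from groups, see \cite{alt}.

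T.\ Netzer and A.\ Thom \cite{nt} had found earlier that a version of the question with unbounded approximations has a positive answer. Their setting is the following.

\begin{definition*}
A \emph{state} on a unital complex $*$-algebra $A$ is a linear functional $\tau$ with $\tau(1)=1$ which is nonnegative on all elements $a^*a$. It is \emph{faithful} if $\tau(a^*a)>0$ for $a\ne0$. If $\tau$ vanishes on commutators, it is a \emph{trace}, and $(A,\tau)$ is a \emph{tracial $*$-algebra}, called \emph{trace-reduced} if $\tau$ is faithful. For even $p\geq2$ we put $\|a\|_p=\tau((a^*a)^{p/2})^{1/p}$.
\end{definition*}

They proved that every finite von Neumann algebra with separable predual, and every countably generated trace-reduced tracial $*$-algebra, embeds into a metric ultraproduct $\prod_{n\to\omega}(A_n,\tau_n)$ in which $A_n$ is isomorphic, as a complex algebra, to a subalgebra of the $n\times n$-matrices over a commutative algebra. The traces $\tau_n$ come from a separation argument. They depend on the algebra to be embedded, they are defined only on the subalgebra $A_n$, and their moments are not controlled.

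We show that one can take full matrix algebras, with the usual involution and the usual matrix trace, over one fixed commutative algebra. A \emph{weight} is a nondecreasing sequence $(m_p)_{p\ge1}$ of positive numbers. A hermitian element $a$ satisfies \emph{Carleman's condition} if $\sum_{p\text{ even}}\|a\|_p^{-1}=\infty$. Embeddings are always unital $*$-homomorphisms, variables are hermitian, and $\tr$ is the normalized matrix trace.

\begin{theoremA}
Let $(m_p)$ be a weight with $\sum 1/m_p<\infty$. There is a faithful state $L$ on $\C[x,y]$, with $\|x\|_p,\|y\|_p\le m_p$ for all even $p$, which has the following property. If $(A,\tau)$ is a finite von Neumann algebra with separable predual, or any trace-reduced tracial $*$-algebra with a countably generated dense subalgebra, then for every non-principal ultrafilter $\omega$ on $\N$ there is a trace-preserving embedding
$$(A,\tau)\hookrightarrow\prod_{n\to\omega}\big(M_n(\C[x,y]),\tr\otimes L\big).$$
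Already for von Neumann algebras, this property fails for every state on $\C[x]$, and for every state on $\C[x,y]$ for which $x$ or $y$ satisfies Carleman's condition.
\end{theoremA}

So both the number of variables and the growth condition are optimal. For instance, growth of order $p(\log p)^2$ is possible and growth of order $p\log p$ is not. The bound in Theorem A concerns the generators of the coefficient ring. If we allow more variables, we can impose it on the approximating matrices themselves, uniformly in $n$.

\begin{theoremB}
For a weight $(m_p)$ the following are equivalent.
\begin{enumerate}
\item $\sum 1/m_p<\infty$.
\item For every finite von Neumann algebra $(M,\tau)$ with self-adjoint generators $a_1,a_2,\dots$ there are tracial $*$-algebras $(A_n,\tau_n)$ satisfying the standard identity of degree $2n$, and a trace-preserving embedding $M\hookrightarrow\prod_{n\to\omega}(A_n,\tau_n)$ under which each $a_i$ is represented by hermitian elements $a_{i,n}\in A_n$ with
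$$\sup_{n}\ \sup_{p\ \mathrm{even}}\ \|a_{i,n}\|_p/m_p<\infty.$$
\item Statement {\rm(2)} holds with $(A_n,\tau_n)=(M_n(B_n),\tr\otimes L_n)$, where $L_n$ is a faithful state on a commutative $*$-algebra $B_n$.
\end{enumerate}
\end{theoremB}

The proof has two parts. In Section \ref{sec:traces} we approximate an arbitrary trace by $\tr\otimes E$, where $E$ is a state on the ring generated by the entries of generic matrices. The tools are Weyl's decomposition into traceless tensors \cite{weyl} and the leading term of the Weingarten calculus \cite{collins}. Large-dimensional limits of invariant sums of squares were studied for the symmetric group in \cite{br,ab}. In Sections \ref{sec:curves} and \ref{sec:universal} we construct one state on $\C[x,y]$ which simulates all states on all polynomial rings. That states on $\C[x,y]$ need not come from measures was discovered in \cite{bcj,schm79}. Our construction uses curves, and the idea that real points at infinity of a curve obstruct sums of squares goes back to Scheiderer \cite{scheiderer}.

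Both parts use the boundedness of point evaluations for indeterminate moment problems, compare \cite{bci}. The negative statements are deduced from \cite{mip} and classical moment theory. In that direction, Klep, Scheiderer and Vol\v ci\v c \cite{ksv} showed that traces with $\|X_i\|_p=O(p)$ come from operators affiliated with finite von Neumann algebras. A Carleman-type threshold for perturbing commutative polynomials into sums of squares appears in work of Zhao \cite{zhao}.

\section{Preliminaries}

\subsection{Metric ultraproducts}

Finite von Neumann algebras are always equipped with a faithful normal tracial state. We need the following facts from \cite{nt}. For each even $p$ there are even $q,q'$ such that
\begin{equation}\label{eq:holder}
\|a+b\|_p\le\|a\|_q+\|b\|_q,\qquad \|ab\|_p\le\|a\|_{q'}\|b\|_{q'}
\end{equation}
in all tracial $*$-algebras \cite[Propositions 2.9 and 2.10]{nt}. The elements with $\|a\|_2=0$ form a $*$-ideal, and the quotient is the \emph{trace-reduction}. The $p$-norms make a trace-reduced algebra a metrizable topological algebra, whose completion is again a trace-reduced tracial $*$-algebra. Density refers to this topology. A countably generated ultraweakly dense $*$-subalgebra of a finite von Neumann algebra is dense \cite[Proposition 3.4]{nt}.

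The sequences $(a_n)\in\prod_nA_n$ with $\sup_n\|a_n\|_p<\infty$ for every even $p$ form a $*$-algebra with trace $\lim_{n\to\omega}\tau_n(a_n)$. Its trace-reduction is the \emph{metric ultraproduct} $\prod_{n\to\omega}(A_n,\tau_n)$. It is complete \cite[Lemma 2.18]{nt}.

\begin{lemma}\label{lem:embed}
Let $(A,\tau)$ be trace-reduced, and let $a_1,a_2,\dots$ be hermitian generators of a dense subalgebra. Suppose that $a_{i,n}\in A_n$ are hermitian and that
$$\tau_n(w(a_{1,n},a_{2,n},\dots))\to\tau(w(a_1,a_2,\dots))$$
for every word $w$. Then for every non-principal $\omega$, the assignment $a_i\mapsto(a_{i,n})_n$ extends to a trace-preserving embedding $A\hookrightarrow\prod_{n\to\omega}(A_n,\tau_n)$.
\end{lemma}
\begin{proof}
The $p$-norms of any polynomial in the $a_{i,n}$ converge to those of the same polynomial in the $a_i$. So the assignment defines a trace-preserving $*$-homomorphism on the dense subalgebra. It extends to $A$ by completeness, and the extension is injective because $\tau$ is faithful.
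\end{proof}

\subsection{Moment problems}

We use the following classical results. For the first and the last see \cite[Chapters 3, 4 and 7]{schm17}.

\begin{enumerate}
\item[(M1)] Every state on $\C[x]$ is integration against a probability measure on $\R$.
\item[(M2)] A state on $\C[x,y]$ for which $x$ or $y$ satisfies Carleman's condition is integration against a probability measure on $\R^2$ (Nussbaum \cite{nussbaum}; see also \cite{eskin,marshall}).
\item[(M3)] If the moments of a probability measure $\mu$ on $\R$ satisfy Carleman's condition, the polynomials are dense in $L^p(\mu)$ for $1\le p<\infty$ (see \cite[Theorem 2.3]{dejeu}).
\item[(M4)] A measure $v(u)\,du$ with finite moments and $\int(1+u^2)^{-1}\log v(u)\,du>-\infty$ is indeterminate. For an indeterminate moment problem with orthonormal polynomials $P_j$, the sum $\sum_j|P_j|^2$ is locally bounded on $\C$. Moreover, there are infinitely many solutions whose supports are closed, discrete and pairwise disjoint.
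\end{enumerate}

From here until the end of Section \ref{sec:main} we fix a weight with $\sum1/m_p<\infty$. For a positive measure $\mu$, we write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$.

\begin{lemma}\label{lem:sigma}
There is a probability measure $\sigma$, supported on a closed discrete subset of $\{u\in\R:|u|\ge1\}$, such that:
\begin{enumerate}
\item $\big(\int|u|^p\,d\sigma\big)^{1/p}=o(m_p)$ as $p\to\infty$;
\item for each compact $K\subset\C$ there is $C_K$ with $\max_K|g|\le C_K\|g\|_\sigma$ for all $g\in\C[u]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r_p=m_p(\sum_{q\ge p}1/m_q)^{1/2}$. Then $r_p/m_p\to0$ and $\sum1/r_p<\infty$. Let
$$v(u)=(1+u^2)^{-1}\prod_{p\ge1}(1+u^2/r_p^2)^{-1}.$$
We have $\int u^{2p}v\,du\le\pi(r_1\cdots r_p)^2$, and $(r_1\cdots r_p)^{1/p}=o(m_p)$ because the weight is nondecreasing. By Cauchy--Schwarz, every measure with the same moments as $v\,du$ satisfies (1). Since
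$$\int(1+u^2)^{-1}\log(1+u^2/r^2)\,du=2\pi\log(1+1/r),$$
(M4) applies. Hence all these measures satisfy (2), and one of them has a closed discrete support which misses $0$. Dilate and normalize this measure.
\end{proof}

We fix $\sigma$, and write $\kappa$ for the constant in (2) for the closed unit disc. By Parseval's identity,
\begin{equation}\label{eq:coeff}
\sum_j|g_j|^2\le\kappa^2\Big\|\sum_jg_ju^j\Big\|_\sigma^2 .
\end{equation}

\section{The main theorems}\label{sec:main}

\subsection{Approximation of traces by states on matrix entries}\label{sec:traces}

Let $\tau$ be a trace on the free $*$-algebra $\C\langle X\rangle=\C\langle X_1,\dots,X_r\rangle$. We write $|w|$ for the length of a word, $M_n=M_n(\C)$, and $\Tr$ for the unnormalized trace.

Let $\cC_n$ be the $*$-algebra of complex polynomial functions on the real vector space of $r$-tuples of hermitian $n\times n$-matrices. It is a polynomial ring in $rn^2$ hermitian variables. Let $Y=(Y_1,\dots,Y_r)$ be the tuple of generic hermitian matrices in $M_n(\cC_n)$. Each $P\in\cC_n$ extends uniquely to a holomorphic polynomial on $M_n^r$, and then
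$$P^*(Z)=\overline{P(Z^*)},\qquad\text{where }Z^*=(Z_1^*,\dots,Z_r^*).$$

We first observe that non-hermitian matrix models always exist.

\begin{lemma}\label{lem:model}
Let $k\geq1$ and $K\ge1$, and suppose $|\tau(w)|\le K^{|w|}$ for $|w|\le k$. There is a tuple $Z$ of complex square matrices with $\|Z_i\|\le8rK$ such that the matrices $w(Z)$, $|w|\le k$, are linearly independent and satisfy $\tr w(Z)=\tau(w)$.
\end{lemma}
\begin{proof}
Write $\sum_{j=0}^k(-kz)^j/j!=\prod_{i=1}^k(1-\xi_iz)$. For $|z|\le1/4$, this polynomial differs from $e^{-kz}$ by at most $4^{-k}e^k<e^{-k/4}$, so it does not vanish. Hence $\Delta=\operatorname{diag}(\xi_1,\dots,\xi_k)$ has norm at most $4$. Comparing logarithms modulo $z^{k+1}$ gives $\tr\Delta=1$ and $\tr\Delta^j=0$ for $2\le j\le k$.

For a word $v=X_{v_1}\cdots X_{v_\ell}$ with $1\le\ell\le k$, choose a diagonal matrix $\Delta_v$ with $\Delta_v^\ell=(2r)^\ell\tau(v)\Delta$, and put
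$$Z_i^v=\sum_{s\in\mathbb Z/\ell,\ v_s=i}e_{s,s+1}\otimes\Delta_v\in M_\ell\otimes M_k .$$
Then $\|Z_i^v\|\le8rK$. For $1\le|w|\le k$ we have $\tr w(Z^v)=0$ unless $|w|=\ell$. In that case, $\tr w(Z^v)$ is $(2r)^\ell\tau(v)$ times the proportion of the $\ell$ rotations of $v$ which equal $w$.

Form a direct sum with multiplicities in which $Z^v$ occupies the proportion $(2r)^{-|v|}$ of the dimension. Fill the remaining proportion $2^{-k}$ with the left multiplications by the $X_i$ on $\C\langle X\rangle$ modulo the words of length $>k$. With the words as an orthonormal basis, these are contractions. On this last summand, nonempty words have trace zero and the words of length $\le k$ are linearly independent. Since $\tau$ is invariant under rotation of words, the direct sum has the required moments.
\end{proof}

Fix $d\ge1$ and such a tuple $Z$ for $k=2d$, of size $n_0$ say. For multiples $n$ of $n_0$ we identify $Z$ with $Z\otimes1\in M_n^r$. We write $Z^U=(UZ_iU^*)_i$, and $dU$ for the Haar probability measure on $U(n)$.

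\begin{lemma}\label{lem:positive}
There is a constant $c$ such that, for all large multiples $n$ of $n_0$ and all $P\in\cC_n$ of degree at most $d$,
$$\operatorname{Re}\int(P^*P)(Z^U)\,dU\ \ge\ -\frac cn\int|P(Z^U)|^2\,dU .$$
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the union of the unitary orbits of $Z$ and $Z^*$. Since $\tau(w^*)=\overline{\tau(w)}$, we have $\tr w=\tau(w)$ on $\mathcal O$ for $|w|\le2d$. Put $\mathring w=w-\tau(w)$. For $0\le s\le d$, let $\mathcal W_s$ be the set of tuples $\mathbf w=(w_1,\dots,w_s)$ of nonempty words of total length at most $d$. Call $\Theta\in M_n^{\otimes s}$ \emph{traceless} if each of the $s^2$ contractions of a row index with a column index vanishes. We claim that
\begin{equation}\label{eq:expand}
P(Y)=\sum_{s=0}^d n^{s/2}\sum_{\mathbf w\in\mathcal W_s}\Tr\big(\Theta_{\mathbf w}\cdot\mathring w_1(Y)\otimes\dots\otimes\mathring w_s(Y)\big)\qquad(Y\in\mathcal O)
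\end{equation}
for suitable traceless $\Theta_{\mathbf w}$.

Certainly $P$ is a sum of terms $\Tr(\Theta\cdot w_1(Y)\otimes\dots\otimes w_s(Y))$ with $\mathbf w\in\mathcal W_s$ and arbitrary $\Theta$. The orthogonal complement of the traceless tensors is spanned by products of a Kronecker delta, in one row and one column index, with a tensor in the other indices. Such a delta either merges two words into their product, or replaces a word by its trace, which is constant on $\mathcal O$. Both operations lower $s$. Replacing $w_l$ by $\mathring w_l$ also produces only additional terms with smaller $s$. So \eqref{eq:expand} follows by induction on $s$. By averaging, we may assume that permuting $\mathbf w$ permutes the tensor factors of $\Theta_{\mathbf w}$ accordingly. Put $\|\Theta\|^2=\sum_{\mathbf w}\Tr(\Theta_{\mathbf w}\Theta_{\mathbf w}^*)$.

Let $Z'$ be $Z$ or $Z^*$, and put $G(w,v)=\tr(\mathring w(Z)\mathring v(Z')^*)$. This kernel does not depend on $n$. We will show that
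\begin{equation}\label{eq:fock}
\int P(Z^U)\overline{P(Z'^U)}\,dU=\sum_ss!\sum_{\mathbf w,\mathbf v\in\mathcal W_s}\Tr(\Theta_{\mathbf w}\Theta_{\mathbf v}^*)\prod_{l=1}^sG(w_l,v_l)+O\Big(\frac{\|\Theta\|^2}n\Big),
\end{equation}
with an implied constant independent of $P$ and $n$.

A pair $\mathbf w\in\mathcal W_s$, $\mathbf v\in\mathcal W_{s'}$ contributes $n^{(s+s')/2}\Tr((\Theta_{\mathbf w}\otimes\Theta_{\mathbf v}^*)D^\natural)$ to the integral. Here
$$D=\mathring w_1(Z)\otimes\dots\otimes\mathring w_s(Z)\otimes\mathring v_1(Z')^*\otimes\dots\otimes\mathring v_{s'}(Z')^*,$$
and $D^\natural$ is the average of $D$ under conjugation by $U^{\otimes(s+s')}$. By Schur--Weyl duality, $D^\natural=\sum_\pi d_\pi\pi$ is the orthogonal projection of $D$ onto the span of the permutations $\pi$ of the tensor factors. By tracelessness, $\Tr((\Theta_{\mathbf w}\otimes\Theta_{\mathbf v}^*)\pi)$ vanishes unless $\pi$ interchanges the first $s$ with the last $s'$ positions. So we may assume $s=s'$. For such $\pi$, this trace has modulus at most $\|\Theta\|^2$ by Cauchy--Schwarz.

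The number $\Tr(D\pi^{-1})$ is a product of traces, one for each cycle of $\pi$. If there are $j$ cycles, it is $n^j$ times a constant. It vanishes if $\pi$ has a fixed point, so it is always $O(n^s)$. The Gram matrix of the permutations is $n^{2s}(I+O(1/n))$. Therefore
$$d_\pi=n^{-2s}\Tr(D\pi^{-1})+O(n^{-s-1}).$$
Up to the error term in \eqref{eq:fock}, only the $s!$ involutions interchanging the two blocks contribute. The involution $l\leftrightarrow s+l$ gives $\Tr(\Theta_{\mathbf w}\Theta_{\mathbf v}^*)\prod_lG(w_l,v_l)$. By the symmetry of $\Theta$, each of the others gives the same after summation over $\mathbf v$. This proves \eqref{eq:fock}.

For $Z'=Z^*$, the kernel $G(w,v)=\tau(\mathring w\mathring v^*)$ is positive semidefinite, so the main term in \eqref{eq:fock} is nonnegative. For $Z'=Z$ it is positive definite by Lemma \ref{lem:model}, so the main term is at least a fixed positive multiple of $\|\Theta\|^2$. The two cases together give the lemma.
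\end{proof}

\begin{theorem}\label{thm:entries}
Let $\tau$ be a trace on $\C\langle X\rangle$ and let $\varepsilon>0$.
\begin{enumerate}
\item For every $d$ and all sufficiently large $n$, there is a state $E$ on $\cC_n$ with $|E(\tr w(Y))-\tau(w)|<\varepsilon$ for all words with $|w|\le d$.
\item Suppose that $|\tau(w)|\le K^{|w|}$ for some $K\ge1$ and all $w$. Then for all sufficiently large $n$ there is a state $E$ on $\cC_n$ with $|E(\tr w(Y))-\tau(w)|\le\varepsilon\,m_p^{\,p}$ for all $p\ge1$ and all words of length $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $d$, $Z$ and $n$ as in Lemma \ref{lem:positive}, let $R\ge\max_i\|Z_i\|$, and let $T\ge1$. Consider the random hermitian tuple $H=e^{i\theta}Z^U+e^{-i\theta}(Z^*)^U$, where $\theta\in[0,2\pi]$ and $U$ are independent and uniformly distributed. Define unital functionals on $\cC_n$ by
$$\nu(P)=\frac12\int\big(P(Z^U)+P((Z^*)^U)\big)\,dU,\qquad\rho(P)=\mathbb E\int P(2TuH)\,d\sigma(u).$$
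Note that $\nu(P^*P)=\operatorname{Re}\int(P^*P)(Z^U)\,dU$.

Let $P\in\cC_n$ have arbitrary degree and homogeneous parts $P_j$, and put $a_j=(\mathbb E|P_j(H)|^2)^{1/2}$. Both $P_j(Z^U)$ and $P_j((Z^*)^U)$ are Fourier coefficients of $\theta\mapsto P_j(H)$. So their $L^2(dU)$-norms are at most $a_j$, and $|\nu(P_i^*P_j)|\le a_ia_j$. Apply Lemma \ref{lem:positive} to $P_0+\dots+P_d$. If $n\ge2cT^{d+1}$, we obtain
\begin{align*}
-\nu(P^*P)&\le\frac cn\Big(\sum_{j\le d}a_j\Big)^2+\sum_{i+j>d}a_ia_j\le\frac32\,T^{-d-1}\Big(\sum_jT^ja_j\Big)^2\\
&\le2\,T^{-d-1}\sum_j(2T)^{2j}a_j^2\le\eta\,\rho(P^*P),\qquad\text{where }\eta=2\kappa^2T^{-d-1}.
\end{align*}
The last step is \eqref{eq:coeff}. Hence $E=(\nu+\eta\rho)/(1+\eta)$ is a state. For a word of length $p$ we have $|\nu(\tr w(Y))|\le R^p$ and
\begin{equation}\label{eq:error}
|E(\tr w(Y))-\nu(\tr w(Y))|\le4\kappa^2\,T^{-d-1}(4TR)^p\int|u|^p\,d\sigma .
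\end{equation}
Moreover, $\nu(\tr w(Y))=\tau(w)$ if $p\le2d$.

For (1), keep $d$ fixed and take $T$ large. For (2), take $T=2$ and $R=8rK$, which does not depend on $d$. By Lemma \ref{lem:sigma}(1), the right side of \eqref{eq:error} is at most $C2^{-d}m_p^{\,p}$, with $C$ independent of $p$ and $d$. For $p>2d$ we also have $|\nu(\tr w(Y))-\tau(w)|\le2R^p$. Since $m_p\to\infty$, it suffices to take $d$ large.

This treats all large multiples of $n_0$. For general $n$, take the largest multiple $n'\le n$ and pad the matrices of size $n'$ with zeros. This multiplies the moments of nonempty words by $n'/n$, which tends to $1$. The additional error tends to zero, and in (2) it does so uniformly after division by $m_p^{\,p}$, because $\sup_p(K/m_p)^p<\infty$.
\end{proof}

The dual form of this result may be of independent interest.

\begin{corollary}
A hermitian $f\in\C\langle X\rangle$ is a sum of hermitian squares and commutators if and only if $\tr f(Y)$ is a sum of hermitian squares in $\cC_n$ for infinitely many $n$.
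\end{corollary}
\begin{proof}
The condition is clearly necessary. The cone of hermitian sums of hermitian squares and commutators is closed in the finest locally convex topology \cite[Corollary 2.3]{nt}. If $f$ lies outside it, take a separating functional, add a small multiple of any trace, and normalize. This gives a trace with $\tau(f)<0$. By Theorem \ref{thm:entries}(1), for all large $n$ some state on $\cC_n$ is negative on $\tr f(Y)$.
\end{proof}

\subsection{Positive functionals on curves}\label{sec:curves}

Put $W(t)=\sum_{p\ge2\text{ even}}(t/m_p)^p$. This is a finite, even and convex function on $\R$. By Lemma \ref{lem:sigma}(1), $\int W(su)\,d\sigma(u)<\infty$ for all real $s$.

For a finite set $S\subset\R$, let $R_S=\C[x,(x-c)^{-1}:c\in S]$, and let $V_S$ be the real span of $1$, $x$ and the $(x-c)^{-1}$, $c\in S$. Given a finite nonempty set $\Omega$ of \emph{sheets}, we regard $R_S$ as the diagonal subalgebra of $R_S^\Omega$. For a positive measure $\mu$ on $\R$ and a tuple $f=(f_a)_{a\in\Omega}$ of functions, put
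$$\mu(f)=\sum_a\int f_a\,d\mu,\qquad\|f\|_\mu^2=\mu(f^*f).$$
We write $|\cdot|$ for the Euclidean norm.

\begin{definition}
A \emph{curve} is a tuple $(S,\Omega,\cB,\mu,L)$ with the following properties.
\begin{enumerate}
\item[(C1)] $\cB$ is a $*$-subalgebra of $R_S^\Omega$ which contains $R_S$ and has rank $|\Omega|$ over $R_S$.
\item[(C2)] $\mu$ is a finite positive measure on $\R$ with countable closed support, $\mu(S)=0$, and $W(g)\in L^1(\mu)$ for all $g\in V_S$.
\item[(C3)] For each compact $K\subset\C\setminus S$ there is $C_K$ with $\max_K|g|\le C_K\|g\|_\mu$ for all $g\in R_S$.
\item[(C4)] $L(f)=\mu(\phi f)$ for a tuple $\phi$ of bounded real functions, and there is $\delta>0$ with $L(f^*f)\ge\delta\|f\|_\mu^2$ for all $f\in\cB$.
\end{enumerate}
\end{definition}

By (C2), $\mu$ is purely atomic and all elements of $R_S$ are integrable. We use the formula in (C4) to define $L$ on all integrable tuples. The density $\phi$ may take negative values.

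Since $R_S$ is a principal ideal domain, $\cB=eR_S^\Omega$ for a square matrix $e$ over $R_S$ with $\det e\neq0$. The \emph{exceptional set} of the curve is the union of $S$, $\supp\mu$ and the zeros of $\det e$ in $\C\setminus S$. It is closed and countable. Real points outside it are called \emph{free}.

The next lemma allows us to add poles at free points. Let $c_1,\dots,c_q$ be distinct free points, and put $S'=S\cup\{c_1,\dots,c_q\}$ and $\cB_1=R_{S'}\cB$. For $\lambda>0$, let $\beta=\beta_\lambda$ be the sum of the images of $\sigma$ under the maps $u\mapsto c_j+\lambda/u$. It is supported within distance $\lambda$ of the points $c_j$.

\begin{lemma}\label{lem:poles}
There is a constant $C$ such that the following holds for all small $\lambda$. The measure $\mu+\beta$ satisfies {\rm(C2)} and {\rm(C3)} with respect to $S'$. For each $f\in\cB_1$ there is $f^0\in\cB$ with
\begin{equation}\label{eq:f0}
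\|f-f^0\|_\mu\le C\lambda\|f\|_{\mu+\beta},\qquad|f^0(c_j)|\le C(\|f\|_\beta+\lambda\|f\|_\mu)\quad(1\le j\le q),
\end{equation}
and we have
\begin{equation}\label{eq:coercive}
L(f^*f)\ge\delta\|f\|_\mu^2-C\lambda\|f\|_{\mu+\beta}^2 .
\end{equation}
In particular, given $\eta>0$, the tuple $(S',\Omega,\cB_1,\mu+\beta,L+\eta\beta)$ is a curve for all small $\lambda$.
\end{lemma}
\begin{proof}
We write $C$ for constants independent of $f$ and $\lambda$. Let $D$ be a union of disjoint closed discs around the $c_j$ which miss the exceptional set. Then $e$ and $e^{-1}$ are bounded on $D$. Write $f=eg$, and decompose $g$ into partial fractions:
$$g(x)=g^0(x)+\sum_jg_j\Big(\frac\lambda{x-c_j}\Big),\qquad g^0\in R_S^\Omega,\quad g_j\in\C[u]^\Omega,\quad g_j(0)=0.$$
Put $f^0=eg^0$, $G_j=g^0(c_j)+g_j$ and $\Gamma=\max_j\|G_j\|_\sigma$. Lemma \ref{lem:sigma}(2) and the Schwarz lemma give
$$|g^0(c_j)|\le\kappa\Gamma,\qquad|g_j(u)|\le2\kappa\Gamma|u|\quad\text{for }|u|\le1.$$
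So $|g-g^0|\le C\lambda\Gamma$ outside $D$. The entries of $e$ lie in $L^2(\mu)$, and hence
\begin{equation}\label{eq:diff}
\|f-f^0\|_\mu\le C\lambda\Gamma .
\end{equation}
By (C3) we have $\max_D|g^0|\le C\|f^0\|_\mu$. With Cauchy's estimate for the derivative of $g^0$, this yields
$$|g(c_j+\lambda/u)-G_j(u)|\le C\lambda(\|f^0\|_\mu+\Gamma)\qquad\text{for }|u|\ge1.$$
Taking $L^2(\sigma)$-norms, we get $\Gamma\le C\|f\|_\beta+C\lambda(\|f^0\|_\mu+\Gamma)$. Together with \eqref{eq:diff}, this shows that $\Gamma\le C(\|f\|_\beta+\lambda\|f\|_\mu)$ for small $\lambda$, and \eqref{eq:f0} follows. Replacing $f$ by $f^0$ therefore changes $L(f^*f)$ and $\|f\|_\mu^2$ by at most $C\lambda\|f\|^2_{\mu+\beta}$. So (C4) for $f^0$ gives \eqref{eq:coercive}.

Now fix a small $\lambda$. On a compact subset of $\C\setminus S'$, (C3) and Lemma \ref{lem:sigma}(2) bound $|f|$ by a multiple of $\|f^0\|_\mu+\Gamma$, hence by a multiple of $\|f\|_{\mu+\beta}$. Since $R_{S'}\subset\cB_1$, this is (C3) for $\mu+\beta$. Finally, the functions $(x-c_j)^{-1}$ are bounded on $\supp\mu$. On the support of the $j$-th summand of $\beta$, all the functions spanning $V_{S'}$ are bounded, except $(x-c_j)^{-1}=u/\lambda$. So (C2) follows from the convexity of $W$.
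\end{proof}

\subsection{A universal state in two variables}\label{sec:universal}

\begin{definition}
A \emph{plane curve} is a curve with $L(1)=1$, together with an element $y\in\cB\cap V_S^\Omega$ such that:
\begin{enumerate}
\item[(P1)] for $a\ne a'$, the rational function $y_a-y_{a'}$ has a finite nonzero limit at infinity, and all its zeros are real and simple;
\item[(P2)] $L(W(x)+W(y))<1$.
\end{enumerate}
Its \emph{law} is the state $P\mapsto L(P(x,y))$ on the polynomial ring $\C[x,y]$.
\end{definition}

We may expand (P2) term by term, and all terms are nonnegative by (C4). So the law of a plane curve satisfies $\|x\|_p,\|y\|_p\le m_p$ for all even $p$. Plane curves exist: take $S=\emptyset$, one sheet, $\cB=\C[x]$ and $y=0$, and let $L=\mu$ be the image of $\sigma$ under multiplication by a small positive number.

\begin{proposition}\label{prop:step}
Let $\ell$ be the law of a plane curve, let $N,d\ge1$ and $\varepsilon>0$, and let $E$ be a state on $\C[z_1,\dots,z_N]$. Then there are a plane curve with law $\tilde\ell$ and polynomials $F_1,\dots,F_N\in\R[x,y]$ such that
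\begin{enumerate}
\item $|\tilde\ell(x^iy^j)-\ell(x^iy^j)|<\varepsilon$ for $i+j\le d$;
\item $|\tilde\ell(F^\alpha)-E(z^\alpha)|<\varepsilon$ for all multi-indices with $|\alpha|\le d$;
\item $\tilde\ell(P^*P)>0$ for all $P\ne0$ of degree at most $d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(S,\Omega,\cB,\mu,L)$ and $y$ be the given plane curve, with $\phi$ and $\delta$ as in (C4). We represent $E$ by a signed measure on a grid, replace each sheet by a grid of sheets, and project the resulting curve back into the plane. Along the way we make finitely many errors, each of which can be made as small as we wish at the moment it occurs. We call such errors \emph{negligible}.

\smallskip
\emph{Step 1: The grid.} Let $\Lambda=\{0,\dots,2d\}^N$, with coordinate functions $b_1,\dots,b_N$. The monomials $b^\alpha$, $\alpha\in\Lambda$, form a basis of $\C^\Lambda$. Setting $E_1(b^\alpha)=E(z^\alpha)$ for $\alpha\in\Lambda$ defines a real signed measure $E_1$ of total mass one on $\Lambda$. The form $E_1(v^*v)$ is positive semidefinite on the span of the $b^\alpha$ with $|\alpha|\le d$. Mixing $E_1$ with the uniform distribution, at the cost of a negligible error, we make it positive definite there.

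For $v=\sum_\alpha v_\alpha b^\alpha$, put $Q(v)=\sum_{|\alpha|>d}|v_\alpha|^2$. For large $C_0$, the form
$$H(v)=E_1(v^*v)+C_0Q(v)$$
is positive definite on $\C^\Lambda$. Choose $C_1$ with $C_1^{-1}|v|^2\le H(v)\le C_1|v|^2$ and $Q(v)\le C_1|v|^2$, where $|v|^2=\sum_{b\in\Lambda}|v(b)|^2$. Put
$$C_2=C_0C_1\|\phi\|_\infty,\qquad\theta=\frac\delta{8C_1C_2}.$$

\smallskip
\emph{Step 2: The new poles.} Choose a finite nonempty set $G$ of atoms of $\mu$, and let $\mu_G$ be the restriction of $\mu$ to $G$. We take $G$ so large that the integrals of $W(x)+W(y)$ and of the $|x^iy^j|$, $i+j\le d$, against $C_2|\Lambda|(2d)^d(\mu-\mu_G)$ are negligible.

For $\xi\in G$ choose distinct free points $c_\xi$ which are not zeros of any $y_a-y_{a'}$, $a\ne a'$. By (C3) and Cauchy's estimate, we can take $c_\xi$ so close to $\xi$ that
$$\sum_{\xi\in G}\mu(\{\xi\})\,|g(\xi)-g(c_\xi)|^2\le\frac\theta{12}\|g\|_\mu^2\qquad(g\in\cB).$$
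Let $S'$, $\cB_1$ and $\beta=\beta_\lambda$ be as in Lemma \ref{lem:poles} for these points. For $g\in\cB_1$ write
$$g(\xi)=(g-g^0)(\xi)+\big(g^0(\xi)-g^0(c_\xi)\big)+g^0(c_\xi).$$
By \eqref{eq:f0}, there is a constant $C_3$ such that, for all small $\lambda$,
\begin{equation}\label{eq:sample}
\|g\|_{\mu_G}^2\le\theta\|g\|_\mu^2+C_3\|g\|_\beta^2\qquad(g\in\cB_1).
\end{equation}

\smallskip
\emph{Step 3: A curve which carries $E$.} Let $T\ge4$. We will choose $T$ large, and then $\lambda$ small. Put $\Omega'=\Omega\times\Lambda$ and
$$t=\sum_{\xi\in G}\frac\lambda{x-c_\xi},\qquad h_l=1+lTt,\qquad\zeta_l=h_lb_l\in V_{S'}^{\Omega'}\qquad(1\le l\le N).$$
Since $\prod_{k=0}^{2d}(\zeta_l-kh_l)=0$, the module $\cB'=\bigoplus_{\alpha\in\Lambda}\cB_1\zeta^\alpha$ is a $*$-subalgebra of $R_{S'}^{\Omega'}$. It satisfies (C1). Define
$$L'=L\otimes E_1+C_2(\mu-\mu_G)+T^{-2d-1}\beta,$$
where the last two measures are summed over all sheets in $\Omega'$. This functional has a bounded real density with respect to $\mu+\beta$. We check the inequality in (C4).

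For fixed $T$, we have $h_l\to1$ uniformly on $\supp\mu$ as $\lambda\to0$, and $t(c_\xi+\lambda/u)=u+O(\lambda)$ uniformly for $|u|\ge1$. So for small $\lambda$ we have $\frac12\le|h^\alpha|^2\le2$ on $\supp\mu$ for all $\alpha\in\Lambda$, and $|h_l|\ge T/4$ almost everywhere for $\beta$. Let $f=\sum_\alpha f_\alpha b^\alpha\in\cB'$. Then $f_\alpha/h^\alpha\in\cB_1$. Applying \eqref{eq:sample} to this element gives
$$\|f_\alpha\|_{\mu_G}^2\le4\theta\|f_\alpha\|_\mu^2+2C_3(4/T)^{2d+2}\|f_\alpha\|_\beta^2\qquad\text{for }|\alpha|>d.$$
We apply the forms $Q$ and $H$ to $f$ at each point of $\Omega\times(\R\setminus S')$. The last inequality yields
$$C_0L(Q(f))\le C_2\Big(\|f\|^2_{\mu-\mu_G}+4\theta\|f\|_\mu^2+2C_3(4/T)^{2d+2}\|f\|_\beta^2\Big).$$
Diagonalizing $H$, we write $H(f)$ as a sum of hermitian squares of linear combinations of the $f_\alpha\in\cB_1$. Then \eqref{eq:coercive} gives
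$$L(H(f))\ge\frac\delta{C_1}\|f\|_\mu^2-CC_1\lambda\|f\|^2_{\mu+\beta}.$$
Since $(L\otimes E_1)(f^*f)=L(H(f))-C_0L(Q(f))$, we conclude that
$$L'(f^*f)\ge\frac\delta{2C_1}\|f\|_\mu^2+\Big(T^{-2d-1}-2C_2C_3(4/T)^{2d+2}\Big)\|f\|_\beta^2-CC_1\lambda\|f\|_{\mu+\beta}^2 .$$
None of the constants depends on $T$ or $\lambda$. Hence $(S',\Omega',\cB',\mu+\beta,L')$ is a curve for large $T$ and then small $\lambda$.

Next, evaluate $L'$ on $W(x)+W(y)$, on the $x^iy^j$ with $i+j\le d$, and on the $\zeta^\alpha$ with $|\alpha|\le d$. The second summand of $L'$ is negligible by the choice of $G$. The third is $O(T^{-2d-1}T^d)$, uniformly for small $\lambda$. The first agrees with $L$ on functions of $x$ and $y$, and on $\zeta^\alpha$ it tends to $E_1(b^\alpha)$ as $\lambda\to0$. So, up to negligible errors, $L'$ agrees with $L$ on $W(x)+W(y)$ and the $x^iy^j$, and $L'(\zeta^\alpha)$ equals $E(z^\alpha)$.

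We now fix $T$ and $\lambda$. We take $\lambda$ so small that, in addition, no $h_l$ vanishes at a zero of any $y_a-y_{a'}$, $a\neq a'$.

\smallskip
\emph{Step 4: Projection to the plane.} Put $y'=y+\sum_l\gamma_l\zeta_l$ for a small vector $\gamma\in\R^N$. Let $\Xi'$ be the exceptional set of the curve from Step 3. By avoiding countably many proper affine subspaces of $\R^N$, we arrange the following.
\begin{enumerate}
\item[(G1)] $\sum_l\gamma_l(b_l-b_l')\ne0$ for all $b\ne b'$ in $\Lambda$. In particular all $\gamma_l$ are nonzero.
\item[(G2)] If $y'$ takes the same value on two sheets at a point $\xi\in\Xi'\setminus S'$, then so do $y$ and all the $\zeta_l$.
\end{enumerate}

We claim that $y'$ satisfies (P1). The difference of $y'$ on distinct sheets $(a,b)$ and $(a',b')$ is $y_a-y_{a'}+s_0+s_1t$, where $s_0,s_1$ are real and linear in $\gamma$. If $a=a'$, then $s_0\ne0$ by (G1). The zeros of $s_0+s_1t$ are real and simple, because $t$ is non-real off the real axis and has negative derivative on it. If $a\ne a'$, write $y_a-y_{a'}=p/q$ in lowest terms, so that $\deg p=\deg q$. Write $s_0+s_1t=p_1/q_1$ with $q_1=\prod_\xi(x-c_\xi)$. The polynomial $pq_1$ has only real simple zeros. For small $\gamma$, the numerator $pq_1+p_1q$ is a small real perturbation of it of the same degree, so it has only real simple zeros too. This proves the claim.

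Consider the finitely many points outside $\Xi'$ at which two sheets of $y'$ meet. They are real, hence free. Apply Lemma \ref{lem:poles} to the curve from Step 3 and these points, with a small $\eta$. We obtain a curve $(S'',\Omega',\cB'',\mu'',L'')$. The functions $x$, $y'$ and $\zeta_l$ are bounded near the new points, so passing from $L'$ to $L''$ causes errors of order $\eta$. Finally, put
$$y''=y'+\gamma_0\sum_{c\in S''}(x-c)^{-1},$$
with a small real $\gamma_0$ such that $y''$ has a pole on every sheet at every point of $S''$. Differences between sheets are unchanged, so (P1) still holds.

By (C2), convexity and dominated convergence, the errors caused by $\gamma$ and $\gamma_0$ are negligible. So is the error caused by dividing $L''$ by $L''(1)$. After this normalization, (P2) holds and we have a plane curve with second coordinate $y''$. Its law $\tilde\ell$ satisfies (1), and $|L''(\zeta^\alpha)-E(z^\alpha)|<\varepsilon$ for $|\alpha|\le d$.

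If $\tilde\ell(P^*P)=0$, then $P(x,y''_s)=0$ for every sheet $s$, by (C4) and (C3). The $y''_s$ are more than $d$ distinct rational functions, so (3) follows.

\smallskip
\emph{Step 5: Recovering the $\zeta_l$.} Let $\cA$ be the unital algebra generated by $x$ and $y''$. It remains to show that $\zeta_l\in\cA$. Indeed, then $\zeta_l=F_l(x,y'')$, we may replace $F_l$ by its real part, and (2) follows.

Write $y''_s=p_s/q_s$ in lowest terms. Then $\prod_s(q_s(x)y''-p_s(x))=0$. For $c\in S''$ we have $q_s(c)=0\ne p_s(c)$ for all $s$, so this relation expresses a nonzero constant as an element of $(x-c)\cA$. Thus $R_{S''}\subset\cA$. It now suffices to show that the ideal $I=\{g\in R_{S''}:g\zeta_l\in\cA\}$ has no common zero $\xi\in\C\setminus S''$.

Fix $\xi$, and partition $\Omega'$ into classes $J$ according to the value of $y''$ at $\xi$. We claim that on each class, $\zeta_l$ agrees as a tuple of rational functions with some $f_J\in\cA$. There are three cases.
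\begin{itemize}
\item If $\xi\notin\Xi'$, the classes are singletons and the claim is trivial.
\item If $\xi\in\Xi'$ and $h_l(\xi)\ne0$, then $b_l$ is constant on $J$ by (G2). So $\zeta_l$ agrees on $J$ with an element of $R_{S''}$.
\item If $\xi\in\Xi'$ and $h_l(\xi)=0$, then $h_k(\xi)\ne0$ for $k\ne l$, and the values $y_a(\xi)$ are distinct by the choice of $\lambda$. By (G2), only the coordinate $b_l$ varies on $J$. So $y''-\gamma_l\zeta_l$ agrees on $J$ with an element of $R_{S''}$, and $\gamma_l\ne0$.
\end{itemize}

The element $\pi_J=\prod_{s\notin J}(y''-y''_s)\in\cA$ vanishes on the sheets outside $J$. Hence $\pi_J\zeta_l=\pi_Jf_J\in\cA$. The sum $\pi=\sum_J\pi_J$ therefore satisfies $\pi\zeta_l\in\cA$, and none of its components $\pi_s$ vanishes at $\xi$. The identity $\prod_s(\pi-\pi_s)=0$ shows that $g=\prod_s\pi_s$ lies in $\pi\cA$. So $g\in I$ and $g(\xi)\ne0$.
\end{proof}

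\begin{theorem}\label{thm:universal}
There is a faithful state $L$ on $\C[x,y]$ with $\|x\|_p,\|y\|_p\le m_p$ for all even $p$, such that for every $N$ the states $L\circ\varphi$, where $\varphi\colon\C[z_1,\dots,z_N]\to\C[x,y]$ runs through the unital $*$-homomorphisms, are pointwise dense in the set of all states on $\C[z_1,\dots,z_N]$.
\end{theorem}
\begin{proof}
Let $\mathcal K$ be the pointwise closure of the set of laws of plane curves. It is nonempty and completely metrizable, and it consists of states which satisfy the growth bounds. For fixed $N,E,d,\varepsilon$, consider the states in $\mathcal K$ which satisfy (2) and (3) of Proposition \ref{prop:step} for some $F_1,\dots,F_N$. They form an open subset of $\mathcal K$. It is dense by the proposition, applied with larger $d$ and smaller $\varepsilon$.

Let $N$, $d$ and $1/\varepsilon$ run through the positive integers, and let $E$ run through a countable dense set of states for each $N$. By Baire's theorem these open sets have a common element $L$, and it has the required properties.
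\end{proof}

\section{Embedding theorems}

We first describe two situations in which unbounded approximations can be replaced by bounded ones.

\begin{proposition}\label{prop:converse}
Let $(M,\tau)$ be a finite von Neumann algebra with self-adjoint generators $a_1,a_2,\dots$. Suppose that $a_i\mapsto(a_{i,n})_n$, with hermitian $a_{i,n}$, under a trace-preserving embedding into $\prod_{n\to\omega}(A_n,\tau_n)$. Then $M$ is Connes embeddable in each of the following cases.
\begin{enumerate}
\item[(a)] $A_n$ satisfies the standard identity of degree $2n$, and each $a_{i,n}$ satisfies Carleman's condition.
\item[(b)] $(A_n,\tau_n)=(M_n(B_n),\tr\otimes L_n)$, where $B_n$ is a polynomial ring and $L_n$ is integration against a probability measure.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (a), replace $A_n$ by the completion of its trace-reduction. In case (b), replace it by the algebra of random $n\times n$-matrices with finite moments on the given probability space. In both cases the new algebra satisfies the standard identity of degree $2n$.

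Fix $K_i>\|a_i\|$. Let $\chi_i(t)=t$ for $|t|\le K_i$ and $\chi_i(t)=0$ otherwise, and put $b_{i,n}=\chi_i(a_{i,n})$. In case (b) this is defined pointwise. In case (a), let $\mu$ represent the moments of $a_{i,n}$. By (M3) there are real polynomials $P_k$ converging to $\chi_i$ in every $L^p(\mu)$, $p<\infty$, and $b_{i,n}$ is the limit of the Cauchy sequence $P_k(a_{i,n})$. In both cases, for even $p\le q$,
$$\|b_{i,n}\|_p\le K_i,\qquad\|a_{i,n}-b_{i,n}\|_p^p\le K_i^{p-q}\|a_{i,n}\|_q^q .$$
Letting $n\to\omega$ and then $q\to\infty$, we get $\lim_{n\to\omega}\|a_{i,n}-b_{i,n}\|_p=0$. By \eqref{eq:holder}, the joint moments of the $b_{i,n}$ converge along $\omega$ to those of the $a_i$.

Let $b=b_{i,n}$ and $\|v\|_2=1$. Jensen's inequality, which applies by (M1), and Cauchy--Schwarz give
$$\|bv\|_2^{2p}\le\tau_n(v^*b^{2p}v)\le K_i^{2p}\|vv^*\|_2\qquad\text{for all }p.$$
So the $b_{i,n}$ have norm at most $K_i$ in the GNS representation of the algebra they generate. They generate a finite von Neumann algebra $N_n$ with separable predual. The standard identity is multilinear, so it holds in $N_n$. Hence $N_n$ is of type I, and it has a trace-preserving embedding into the hyperfinite II$_1$-factor. Since $M$ embeds into the von Neumann algebra ultraproduct of the $N_n$, it is Connes embeddable.
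\end{proof}

\begin{proof}[Proof of Theorem A]
Let $L$ be the state from Theorem \ref{thm:universal}. Let $a_1,a_2,\dots$ be hermitian generators of a dense subalgebra of $A$. For each $k$, apply Theorem \ref{thm:entries}(1) to the joint moments of $a_1,\dots,a_k$, with $d=k$ and $\varepsilon=1/k$. This gives states $E$ on $\cC_n$ for all $n\ge n_k$, and we may assume that $n_1<n_2<\cdots$.

For $n_k\le n<n_{k+1}$, Theorem \ref{thm:universal} provides a unital $*$-homomorphism $\varphi\colon\cC_n\to\C[x,y]$ such that $L\circ\varphi$ is within $1/k$ of $E$ on the finitely many polynomials $\tr w(Y)$, $|w|\le k$. For $i\le k$, let $a_{i,n}\in M_n(\C[x,y])$ be obtained by applying $\varphi$ to the entries of $Y_i$. Put $a_{i,n}=0$ in all remaining cases. The joint moments of the $a_{i,n}$ under $\tr\otimes L$ converge to those of the $a_i$, so Lemma \ref{lem:embed} gives the embedding.

The states in the last assertion are given by probability measures, by (M1) and (M2). By Proposition \ref{prop:converse}(b), every finite von Neumann algebra with separable predual in the corresponding ultraproduct is Connes embeddable. So the assertion follows from \cite{mip}.
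\end{proof}

\begin{proof}[Proof of Theorem B]
Assume (1). Apply Theorem \ref{thm:entries}(2) to the joint moments of $a_1,\dots,a_k$ with $\varepsilon=1/k$, and choose $n_1<n_2<\cdots$ as before. For $n_k\le n<n_{k+1}$, let $(B_n,L_n)$ be the trace-reduction of $(\cC_n,E)$, and let $a_{i,n}$ be the image of $Y_i$ for $i\le k$. Put $B_n=\C$ for $n<n_1$, and $a_{i,n}=0$ in all remaining cases. Then
\begin{equation}\label{eq:uniform}
\|a_{i,n}\|_p^p\le\|a_i\|^p+m_p^{\,p}
\end{equation}
for all $i$, $n$ and even $p$, and the joint moments converge. Lemma \ref{lem:embed} gives (3).

By the Amitsur--Levitzki theorem, (3) implies (2). Suppose finally that (2) holds and (1) fails. Since the weight is nondecreasing, $\sum_{p\text{ even}}1/m_p=\infty$. So all the $a_{i,n}$ satisfy Carleman's condition. By Proposition \ref{prop:converse}(a), every finite von Neumann algebra with separable predual is Connes embeddable, which contradicts \cite{mip}.
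\end{proof}

\begin{remark}
If larger index sets are allowed, Theorem B(3) needs no separability assumption. Index by pairs $(G,k)$, where $G$ is a finite set of self-adjoint elements of $M$, and take an ultrafilter containing the order filter. Apply Theorem \ref{thm:entries}(2) to $G$ with $\varepsilon=1/k$, and represent self-adjoint elements outside $G$ by zero. By \eqref{eq:uniform}, each self-adjoint element of $M$ gives a family which is bounded in every $p$-norm, and the joint moments converge.
\end{remark}

\end{document}
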